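\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Sharp rates for the Marcus-Lushnikov process]{Smoluchowski's equation: sharp rates of convergence of the Marcus-Lushnikov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

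\begin{document}

\begin{abstract}
We characterize the initial data for which the Marcus-Lushnikov process can approximate the solution to Smoluchowski's coagulation equation at a given polynomial rate. The error is measured in a Wasserstein-type distance, uniformly on a bounded time interval. The kernel is homogeneous-like of any degree $\lambda\in(-\infty,2]$, and the solution is only assumed to have a bounded moment of order $\lambda$. For $\lambda>0$, the rate $n^{-1/2}$ is attainable if and only if $\mu_0((x,\infty))=O(x^{-2\lambda})$. For $\lambda<1/2$, we find the order of the error for every initial datum and every $n$. No rate better than $n^{-1/2}$ is possible unless the solution is constant. This sharpens and extends a theorem of Cepeda and Fournier (2011).

\medskip\noindent
\textbf{Mathematics Subject Classification (2020)}: 60K35, 60F25, 45K05.

\medskip\noindent
\textbf{Keywords}: Smoluchowski's coagulation equation, Marcus-Lushnikov process, Wasserstein distance, weak moments.
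\end{abstract}
\maketitle

\section{Introduction}

Consider a population of particles, each described by its mass, in which two particles of masses $x$ and $y$ merge into one of mass $x+y$ at rate $K(x,y)=K(y,x)\ge0$. This mechanism has two classical descriptions.

\begin{itemize}
\item In an infinite population, the concentration $\mu_t(x)$ of particles of mass $x$ follows Smoluchowski's equation
\[
\partial_t\mu_t(x)=\frac12\int_0^xK(y,x-y)\mu_t(y)\mu_t(x-y)\,dy-\mu_t(x)\int_0^\infty K(x,y)\mu_t(y)\,dy .
\]
\item In a finite population, one gives each particle the weight $1/n$ and lets each pair merge at rate $K(x,y)/n$. The empirical measure $\mu^n_t$ is the Marcus-Lushnikov process \cite{Marcus,Lushnikov}.
\end{itemize}

The survey \cite{Aldous} presents both models, and Norris \cite{Norris} proved general results on the convergence of the second to the first. For kernels which behave like homogeneous functions of degree $\lambda\in(-\infty,2]\setminus\{0\}$, Fournier and Lauren\c cot \cite{FL} showed that a single moment, that of order $\lambda$, makes the equation well-posed. Their tool is a Wasserstein-type distance $d_\lambda$.

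In this distance, Cepeda and Fournier \cite{CF} obtained the rate $n^{-1/2}$ for $\lambda\in(-\infty,1]\setminus\{0\}$. When $\lambda<0$ they need moments of orders $\lambda$ and $2\lambda-\varepsilon$. When $\lambda>0$ they need moments of orders $0$ and $\max\{2\lambda,4\lambda-1\}+\varepsilon$, and the supremum in time stays outside the expectation. (For kernels bounded by a multiple of $(x\wedge y)^\lambda$, orders $\lambda$ and $2\lambda+\varepsilon$ suffice and the supremum is inside.) They leave open which moments are really needed, whether the supremum can always be put inside, and whether the rate is optimal.

We answer these questions for all $\lambda\le2$. Roughly speaking, for $\lambda>0$ there are initial states $\mu_0^n$ such that
\[
\E\Big[1\wedge\sup_{t\le T}d_\lambda(\mu^n_t,\mu_t)\Big]=O(n^{-1/2})
\quad\text{if and only if}\quad
\mu_0((x,\infty))=O(x^{-2\lambda})\ \text{ as }x\to\infty .
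\]
The truncation at $1$ is needed in our proof only when $\lambda>1$. We add some remarks.

\medskip
\textit{1.} The criterion is the same for all kernels in the class. For $K(x,y)=x+y$, it replaces the moments of orders $0$ and $3+\varepsilon$ of \cite{CF} by a finite first moment and the bound $\mu_0((x,\infty))=O(x^{-2})$. It also applies to $K(x,y)=xy$ before gelation.

\textit{2.} Negative degrees behave differently. For $K(x,y)=(x+y)^\lambda$ with $\lambda<0$, the criterion is $\int_0^\infty x^{\lambda-1}\sqrt{\mu_0((0,x])}\,dx<\infty$, and a finite moment of order $2\lambda$ is not enough.

\textit{3.} Every slower rate $n^{-r}$ is characterized as well, and convergence holds as soon as the moment of order $\lambda$ is finite.

\textit{4.} Other quantitative results concern different kernels or different notions of error.
\begin{itemize}
\item[-] Deaconu, Fournier and Tanr\'e \cite{DFT} prove a central limit theorem for another particle system, with integer masses and a bounded kernel.
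\item[-] Kolokoltsov \cite{Kolokoltsov} proves weak error estimates and central limit theorems, under higher moment assumptions, for kernels of at most linear growth. For continuous masses his main results require a twice differentiable kernel with bounded derivatives.
\item[-] Baudelet and Catellier \cite{BC} obtain a weak error of order $1/n$ for smooth observables and the kernels $x^{-\alpha}+y^{-\alpha}$, $\alpha>0$. These kernels, like the Brownian kernel, are outside the class studied here.
\end{itemize}

\medskip
The proof treats a merger asymmetrically: the larger particle grows and the smaller one is absorbed. The only unbounded part of the linearized dynamics is then the growth of a tagged particle in the \emph{deterministic} medium $\mu_t$. We remove it by Duhamel's formula and estimate the noise separately on each dyadic scale of masses. For the critical tail $x^{-2\lambda}$ and $\lambda\ge1$, this loses a factor $\log n$. We recover that factor by using the fact that a large tagged particle has small relative fluctuations.

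Several ingredients come from earlier work. The weighted $L^1$ estimate on tail functions is that of \cite{FL,CF}. Linearized propagators were used for particle systems in \cite{Kolokoltsov,NorrisKac}. The maximal inequality for stochastic convolutions is of the type introduced by Kotelenez \cite{Kotelenez}. The functional $\Phi_n$ below is modelled on the estimates for independent samples in \cite{BGM,BL,FG}. Finally, for probability measures and the usual Wasserstein distances, the tail condition governing the approximation \emph{at time zero} is due to Bencheikh and Jourdain \cite{BJ}, following Xu and Berger \cite{XB}.

Section \ref{sec:not} contains the definitions and Section \ref{sec:res} the results. The upper bounds are proved in Sections \ref{sec:gen} and \ref{sec:pos}, and the lower bounds in Section \ref{sec:low}. Section \ref{sec:init} deals with the initial condition. Technical lemmas are proved in Appendix \ref{sec:app}.

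\section{Notation, Assumptions and Definitions}\label{sec:not}

\begin{notation}
For a measure $\mu$ on $(0,\infty)$, we write $\la\mu,\phi\ra=\int\phi\,d\mu$, $M_\lambda(\mu)=\int x^\lambda\mu(dx)$, $F^\mu(x)=\mu((x,\infty))$ and $G^\mu(x)=\mu((0,x])$. The set of non-negative measures with $M_\lambda<\infty$ is $\cM^+_\lambda$. We put
\[
\la\mu\otimes\nu,\Theta\ra=\iint\Theta(v,y)\,\mu(dv)\nu(dy),\qquad A\phi(v,y)=\phi(v+y)-\phi(v)-\phi(y).
\]
For $j\in\Z$, let $I_j=[2^j,2^{j+1})$ and $\tilde I_j=I_{j-1}\cup I_j\cup I_{j+1}$. We fix a Lipschitz function $\theta$ with $\one_{I_0}\le\theta\le\one_{\tilde I_0}$ and set $\theta_j(x)=\theta(2^{-j}x)$.
\end{notation}

Throughout, $\lambda\in(-\infty,2]$, and $K:(0,\infty)^2\to[0,\infty)$ is symmetric, locally Lipschitz, and satisfies, for some $\kappa>0$,
\begin{equation}\label{H}
K(x,y)+x|\partial_xK(x,y)|\le\kappa\,(x\vee y)^{\lambda\wedge1}(x\wedge y)^{(\lambda-1)_+}\qquad\text{a.e.}
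\end{equation}
For $\lambda\le1$, the right-hand side is comparable to $(x+y)^\lambda$, and \eqref{H} covers all three classes of kernels in \cite{CF}. For $\lambda\in(1,2]$, examples are $(xy)^{\lambda/2}$ and $xy^{\lambda-1}+x^{\lambda-1}y$.

\begin{definition}
Let $\cL$ be the set of locally Lipschitz functions $\phi$ on $(0,\infty)$ with $|\phi(x)|\le x^\lambda$ and $|\phi'(x)|\le x^{\lambda-1}$ a.e. For a difference $\zeta$ of two elements of $\cM_\lambda^+$, we set $\|\zeta\|=\sup_{\phi\in\cL}\la\zeta,\phi\ra$.
\end{definition}

The distance of \cite{FL,CF} is $d_\lambda(\mu,\nu)=\int_0^\infty x^{\lambda-1}|F^\mu-F^\nu|\,dx$ if $\lambda>0$, with $G$ in place of $F$ if $\lambda<0$. An integration by parts gives
\[
(1\wedge|\lambda|)\,d_\lambda(\mu,\nu)\le\|\mu-\nu\|\le d_\lambda(\mu,\nu),
\]
so our results hold for $d_\lambda$ as well. The norm also makes sense for $\lambda=0$, where it gives the bounded Lipschitz distance in the variable $\log x$. Every finite sum $\sum\pm2^{j\lambda}\theta_j$ lies in $C_\lambda\cL$, whence
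\begin{equation}\label{bumps}
\sum_{j\in\Z}2^{j\lambda}|\la\zeta,\theta_j\ra|\le C_\lambda\|\zeta\| .
\end{equation}

To break the symmetry of a merger, let $\chi(z)=\min\{1,\frac12(1-\log_2z)_+\}$ and $k(v,y)=K(v,y)\chi(y/v)$. Then $k(v,y)+k(y,v)=K(v,y)$, and \eqref{H} yields
\begin{equation}\label{k}
k+v|\partial_vk|+y|\partial_yk|\le C_\lambda\kappa\,\min\{v^\lambda,\,vy^{\lambda-1}\}\,\one_{\{y\le2v\}} .
\end{equation}
In particular, $\frac12\la\mu\otimes\mu,K\Theta\ra=\la\mu\otimes\mu,k\Theta\ra$ for symmetric $\Theta$.

\subsection{The Smoluchowski coagulation equation}

\begin{definition}
A measurable family $(\mu_t)_{t\in[0,T]}\subset\cM^+_\lambda$ is a weak solution if $\sup_{t\le T}M_\lambda(\mu_t)<\infty$ and, for all $\phi\in\cL$ and $t\le T$,
\begin{equation}\label{smol}
\la\mu_t,\phi\ra=\la\mu_0,\phi\ra+\frac12\int_0^t\la\mu_s\otimes\mu_s,K\,A\phi\ra\,ds .
\end{equation}
\end{definition}

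We have $|KA\phi|\le Cv^\lambda y^\lambda$ by Lemma \ref{lem:bil}. Thus the integral converges, and it is enough to check \eqref{smol} for compactly supported $\phi$. For $\lambda\ne0$, existence and uniqueness are the subject of \cite{FL}; solutions are global if $\lambda\le1$ and local in time if $\lambda>1$. For $\lambda=0$ the kernel is bounded and \cite{Norris} applies. Our proofs do not use these facts. If $\lambda\le1$, then $M_\lambda(\mu_t)$ is non-increasing, because $x^\lambda$ is subadditive.

We attach to a solution the measure $\alpha_t\in\cM^+_\lambda$ which records the smaller partner in each merger before time $t$:
\begin{equation}\label{alpha}
\la\alpha_t,f\ra=\frac12\int_0^t\la\mu_s\otimes\mu_s,K(v,y)f(v\wedge y)\ra\,ds .
\end{equation}
If $\alpha_T=0$, the solution is constant on $[0,T]$.

\subsection{The Marcus-Lushnikov process}

Let $\cP_n$ be the set of measures $\frac1n\sum_{i=1}^N\delta_{x_i}$ with $N\ge0$ and $x_i>0$. The Marcus-Lushnikov process $(\mu^n_t)_{t\ge0}$ starts from a deterministic $\mu^n_0\in\cP_n$. We realize it by letting each \emph{ordered} pair of distinct particles, of masses $(v,y)$, merge at rate $k(v,y)/n$. The point measure $J(ds,dv,dy)$ of these events has compensator $n\,k(v,y)\pi_s(dv,dy)\,ds$, where
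\[
\pi_s(dv,dy)=\mu^n_s(dv)\,\mu^{n,v}_s(dy),\qquad\mu^{n,v}_s=\mu^n_s-\tfrac1n\delta_v .
\]
With $\tilde J$ the compensated measure, we have for every $\phi$
\begin{equation}\label{ml}
\begin{split}
\la\mu^n_t,\phi\ra=\la\mu^n_0,\phi\ra&+\int_0^t\la\mu^n_s\otimes\mu^n_s,kA\phi\ra\,ds\\
&-\frac1n\int_0^t\la\mu^n_s,(kA\phi)(v,v)\ra\,ds+\frac1n\int_0^t\!\!\int A\phi\,d\tilde J .
\end{split}
\end{equation}
The process has a bounded number of jumps and finitely many possible states. All martingales built from it below are therefore bounded.

\section{Results}\label{sec:res}

We fix $T\in(0,\infty)$ and a weak solution $(\mu_t)_{t\in[0,T]}$, and we write $m_j=\mu_0(I_j)$. The error is
\[
\cD_n=\E\Big[1\wedge\sup_{t\le T}\|\mu^n_t-\mu_t\|\Big].
\]
For $u\ge0$ and $\nu\in\cM^+_\lambda$, we set
\[
\psi_n(u)=\min\big\{u,\sqrt{u/n}\big\},\qquad\Phi_n(\nu)=\sum_{j\in\Z}2^{j\lambda}\psi_n(\nu(I_j)).
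\]
The function $\psi_n$ is increasing, concave and subadditive, and $\psi_n(bu)\le\sqrt b\,\psi_n(u)$ for $b\le1$. By dominated convergence, $\Phi_n(\nu)\to0$.

\begin{theorem}\label{thm}
Let $\lambda\in(-\infty,2]$ and assume \eqref{H}. Let $n\ge1$ and $\mu^n_0\in\cP_n$, and let $\Lambda\ge1$ bound both $M_\lambda(\mu^n_0)$ and $\sup_{t\le T}M_\lambda(\mu_t)$. The following hold with positive constants $c,C$ depending only on $\lambda,\kappa,T,\Lambda$.
\begin{enumerate}[(i)]
\item We have $\cD_n\le C\big[\|\mu^n_0-\mu_0\|+\Phi_n(\mu_0)\big]$.
\item If $\lambda>0$ and $W=\sup_{x>0}x^{2\lambda}\mu_0((x,\infty))<\infty$, then
\[
\cD_n\le C_W\Big[\|\mu^n_0-\mu_0\|+\frac1{\sqrt n}\Big],
\]
where $C_W$ depends only on $\lambda,\kappa,T,\Lambda,W$.
\item We have $\cD_n\ge c\big[\|\mu^n_0-\mu_0\|+\sup_j2^{j\lambda}\psi_n(\alpha_T(I_j))\big]$.
\item If $\lambda<1/2$, then
\[
c\big[\|\mu^n_0-\mu_0\|+\Phi_n(\alpha_T)\big]\le\cD_n\le C\big[\|\mu^n_0-\mu_0\|+\Phi_n(\alpha_T)\big].
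\]
\end{enumerate}
If $\lambda\le1$, the same bounds hold for $\E[\sup_{t\le T}\|\mu^n_t-\mu_t\|]$.
\end{theorem}

The last assertion follows from the others, since $\|\mu^n_t-\mu_t\|\le2\Lambda$ when $\lambda\le1$.

We turn to the initial condition. For $r\in(0,1/2]$, consider the tail condition
\begin{equation}\tag{$T_r$}
\sum_{j:\,m_j>u}2^{j\lambda}=O(u^{r-1})\qquad\text{as }u\to0 .
\end{equation}

\begin{proposition}\label{prop}
Let $\mu_0\in\cM^+_\lambda$ and $r\in(0,1/2]$.
\begin{enumerate}[(i)]
\item For each $n$, there is $\mu^n_0\in\cP_n$, with at most $nM_0(\mu_0)$ particles, such that $M_\lambda(\mu^n_0)\le2^{|\lambda|}M_\lambda(\mu_0)$ and
\[
\|\mu^n_0-\mu_0\|\le C_\lambda\sum_j2^{j\lambda}\min\{m_j,1/n\}\le C_\lambda\Phi_n(\mu_0).
\]
\item We have $\inf_{\nu\in\cP_n}\|\nu-\mu_0\|=O(n^{-r})$ if and only if $(T_r)$ holds. If $(T_r)$ holds and $r<1/2$, then $\Phi_n(\mu_0)=O(n^{-r})$.
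\item For $\lambda>0$, $(T_r)$ means that $\mu_0((x,\infty))=O(x^{-\lambda/(1-r)})$ as $x\to\infty$. For $\lambda<0$, it means that $\mu_0((0,x])=O(x^{-\lambda/(1-r)})$ as $x\to0$.
\end{enumerate}
\end{proposition}

We call the rate $n^{-r}$ \emph{attainable} if $\cD_n=O(n^{-r})$ for some sequence $\mu^n_0\in\cP_n$.

\begin{corollary}\label{cor}
Let $\lambda\in(-\infty,2]$ and assume \eqref{H}. Then $\cD_n\to0$ whenever $\|\mu^n_0-\mu_0\|\to0$. Moreover:
\begin{enumerate}[(i)]
\item If $0<r<1/2$, or if $r=1/2$ and $\lambda>0$, the rate $n^{-r}$ is attainable if and only if $(T_r)$ holds.
\item If $\lambda\le0$, the rate $n^{-1/2}$ is attainable if and only if $(T_{1/2})$ holds and $\sum_j2^{j\lambda}\sqrt{\alpha_T(I_j)}<\infty$. A sufficient condition is $\sum_j2^{j\lambda}\sqrt{m_j}<\infty$.
\item If $\lambda<0$ and $K(x,y)\ge\kappa'(x+y)^\lambda$ for some $\kappa'>0$, the rate $n^{-1/2}$ is attainable if and only if $\int_0^\infty x^{\lambda-1}\sqrt{\mu_0((0,x])}\,dx<\infty$.
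\item If $\alpha_T\neq0$, then $\liminf_n\sqrt n\,\cD_n>0$ for every choice of initial states.
\end{enumerate}
\end{corollary}

Thus, for $\lambda>0$, the dynamics preserves any rate $n^{-r}$, $r\le1/2$, that can be achieved at time zero. This fails for $\lambda<0$. The measure $\mu_0=\sum_{i\ge1}i^{-2}2^{2\lambda i}\delta_{2^{-i}}$ has finite moments of orders $\lambda$ and $2\lambda$ and satisfies $(T_{1/2})$, but the integral in (iii) diverges.

For $\lambda\ge1/2$ we do not obtain a two-sided formula valid for every $\mu_0$ and every $n$, as in Theorem \ref{thm}(iv). The characterization of the polynomial rates is nevertheless complete in that range too.

\section{General Case}\label{sec:gen}

We prove Theorem \ref{thm}(i) and the upper bound in (iv). From now on, $c$ and $C$ depend only on $\lambda,\kappa,T,\Lambda$. Let $\eta_t=\mu^n_t-\mu_t$ and
\[
\sigma=T\wedge\inf\{t:M_\lambda(\mu^n_t)>2\Lambda\},\qquad D(t)=\E\Big[\sup_{s\le t\wedge\sigma}\|\eta_s\|\Big].
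\]
If $\lambda\le1$, then $\sigma=T$. If $\lambda>1$, a merger at most doubles $M_\lambda$, and $\|\eta_\sigma\|\ge1/2$ on $\{\sigma<T\}$ because $x^\lambda/2\in\cL$. In all cases, $M_\lambda(\mu^n_s)\le4\Lambda$ on $[0,\sigma]$ and
\begin{equation}\label{equiv}
c\,\cD_n\le D(T)\le C\,\cD_n,\qquad\PP(\sigma<T)\le2D(T).
\end{equation}

Besides $\alpha_t$, we use the measure $\gamma_t$ defined by
\[
\la\gamma_t,f\ra=\int_0^t\la\mu_s\otimes\mu_s,k(v,y)\tfrac yv f(v)\ra\,ds .
\]
Let $\alpha^n_t$ and $\gamma^n_t$ be given by the same formulas with $\mu^n_s$ in place of $\mu_s$. By Lemma \ref{lem:bil}(b),
\begin{equation}\label{activ}
\|\alpha^n_t-\alpha_t\|+\|\gamma^n_t-\gamma_t\|\le C\int_0^t\|\eta_s\|\,ds,\qquad t\le\sigma .
\end{equation}
We have $\alpha^n_{t\wedge\sigma}(I_j)\le\alpha_T(\tilde I_j)+|\la\alpha^n_{t\wedge\sigma}-\alpha_{t\wedge\sigma},\theta_j\ra|$ and $\psi_n(u+u')\le\psi_n(u)+u'$. So \eqref{bumps} and \eqref{activ} give, for any $\cJ\subset\Z$,
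\begin{equation}\label{transfer}
\sum_{j\in\cJ}2^{j\lambda}\psi_n\big(\E[\alpha^n_{t\wedge\sigma}(I_j)]\big)\le\sum_{j\in\cJ}2^{j\lambda}\psi_n(\alpha_T(\tilde I_j))+C\int_0^tD(s)\,ds .
\end{equation}
The same holds for $\gamma$.

Let $a=2|\lambda|+4$. A \emph{weight} is a locally Lipschitz function $\omega>0$ with $x|\omega'(x)|\le a\,\omega(x)$.

\step{The tagged particle.}
Let $\ell\ge1$ be larger than the sum of the masses of the initial particles. We set
\[
k^\ell(v,y)=k(v,y)\min\{1,(2-v/\ell)_+\}\one_{\{y\ge1/\ell\}},\qquad\delta=\sup_{s\le T}\int_{x\notin[1/\ell,\ell]}x^\lambda\mu_s(dx).
\]
By Lemma \ref{lem:mom}, $\delta\to0$ as $\ell\to\infty$. The bounds \eqref{k} on $k$ and $\partial_vk$ hold for $k^\ell$, uniformly in $\ell$. The operators
\[
L_s\phi(v)=\int k^\ell(v,y)\,[\phi(v+y)-\phi(v)]\,\mu_s(dy)
\]
generate an increasing Markov process with bounded jump rates. Let $P_{s,t}$ be its transition operators and $P^*_{s,t}$ their action on measures. They are deterministic, and $P^*_{s,t}$ preserves total mass and compactness of support. No constant $C$ below depends on $\ell$. The next two lemmas are proved in the appendix.

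\begin{lemma}\label{lem:prop}
Let $\omega$ be a weight, and $\zeta$ a finite signed measure with compact support in $(0,\infty)$.
\begin{enumerate}[(a)]
\item The function $f_t=F^{P^*_{s,t}\zeta}$ solves $\partial_tf_t=\cG_tf_t$, where $\cG_t$ is a linear operator such that, for $q\in\{1,2\}$ and all bounded $f$ with bounded support,
\[
\int_0^\infty|f|^{q-1}\operatorname{sgn}(f)\,(\cG_tf)\,\omega\,dx\le C\int_0^\infty|f|^q\,\omega\,dx .
\]
\item We have $\int|F^{P^*_{s,t}\zeta}|\,\omega\,dx\le C\int|F^\zeta|\,\omega\,dx$.
\item We have $P_{s,t}\cL\subset C\cL$, and hence $\|P^*_{s,t}\zeta\|\le C\|\zeta\|$.
\end{enumerate}
\end{lemma}

Let $Z(s,v,y)$ be predictable, and equal at each point to one of the measures $0$, $\delta_y$, $\delta_{v+y}-\delta_v$. For a weight $\omega$ bounded near $0$, we put
\[
Y_t[Z]=\frac1n\int_0^t\!\!\int P^*_{s,t}Z(s,v,y)\,d\tilde J,\qquad|\zeta|_\omega^2=\int_0^\infty(F^\zeta)^2\,\omega\,dx .
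\]

\begin{lemma}\label{lem:max}
Let $Y=Y[Z]$, $b_s=\frac1n\la\pi_s,k|Z|_\omega^2\ra$ and $t\le T$. Then
\begin{enumerate}[(a)]
\item $\E[\sup_{r\le t}\|Y_r\|]\le C\,\E\int_0^t\la\pi_s,k\|Z\|\ra\,ds$;
\item $\E[\sup_{r\le t}|Y_r|_\omega^2]\le C\,\E\int_0^tb_s\,ds$;
\item if $b$ and $z$ are constants such that $b_s\le b$ for a.e.\ $s$, and $|Z|_\omega\le z$ wherever $k>0$, then
\[
\E\Big[\sup_{r\le T}|Y_r|_\omega^4\Big]\le Cb\Big(\sup_{r\le T}\E|Y_r|_\omega^2+\frac{z^2}{n^2}\Big).
\]
\end{enumerate}
\end{lemma}

\step{Duhamel's formula.}
Since $\mu^n_s\otimes\mu^n_s-\mu_s\otimes\mu_s=\mu^n_s\otimes\eta_s+\eta_s\otimes\mu_s$, we have
\[
\la\mu^n_s\otimes\mu^n_s-\mu_s\otimes\mu_s,kA\phi\ra=\la\eta_s,L_s\phi\ra+H_s(\phi),
\]
where
\[
H_s(\phi)=\la\mu^n_s\otimes\eta_s,kA\phi\ra-\la\eta_s\otimes\mu_s,k\,\phi(y)\ra+\la\eta_s\otimes\mu_s,(k-k^\ell)[\phi(v+y)-\phi(v)]\ra .
\]
For $\phi\in\cL$, let $\phi_s=P_{s,t}\phi$. Then $\phi_s=\phi+\int_s^tL_r\phi_r\,dr$, and the functions $L_r\phi_r$ lie in a fixed multiple of $\cL$, depending on $\ell$. So \eqref{smol}, \eqref{ml} and Fubini's theorem give, pathwise,
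\[
\la\eta_t,\phi\ra=\la\eta_0,\phi_0\ra+\int_0^tH_s(\phi_s)\,ds-\frac1n\int_0^t\la\mu^n_s,(kA\phi_s)(v,v)\ra\,ds+\frac1n\int_0^t\!\!\int A\phi_s\,d\tilde J .
\]
We split the last term by means of
\[
Z_j^{\rm abs}=\one_{\{s\le\sigma,\;v\wedge y\in I_j\}}\,\delta_y,\qquad Z_j^{\rm gr}=\one_{\{s\le\sigma,\;v\in I_j\}}\,(\delta_{v+y}-\delta_v).
\]
Only finitely many $j$ contribute. By Lemma \ref{lem:prop}(c),
\begin{equation}\label{duhamel}
\sup_{r\le t\wedge\sigma}\|\eta_r\|\le C\|\eta_0\|+CB_1(t)+\sum_jB_2^j(t)+\sum_jB_3^j(t)+CB_4(t),
\end{equation}
where
\begin{align*}
B_1(t)&=\int_0^{t\wedge\sigma}\sup_{\phi\in\cL}|H_s(\phi)|\,ds,&B_2^j(t)&=\sup_{r\le t}\|Y_r[Z_j^{\rm abs}]\|,\\
B_3^j(t)&=\sup_{r\le t}\|Y_r[Z_j^{\rm gr}]\|,&B_4(t)&=\frac1n\int_0^{t\wedge\sigma}\la\mu^n_s,k(v,v)v^\lambda\ra\,ds .
\end{align*}

\step{Term $B_1$.}
By Lemma \ref{lem:bil}, the first two terms of $H_s(\phi)$ are bounded by $C\|\eta_s\|$. By \eqref{k}, the third is at most
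\[
C\la(\mu^n_s+\mu_s)\otimes\mu_s,\,v^\lambda y^\lambda(\one_{\{v>\ell\}}+\one_{\{y<1/\ell\}})\ra\le C\delta ,
\]
since $\mu^n_s$ has no atom above $\ell$. Hence $\E B_1(t)\le C\delta+C\int_0^tD(s)\,ds$.

\step{Terms $B_2^j$ and $B_3^j$.}
Consider the weight $\rho_j(x)=2^{-j}(1+2^{-j}x)^4$. If $\zeta$ has compact support in $[2^j,\infty)$, then $F^\zeta=\la\zeta,1\ra$ on $(0,2^j)$, and
\begin{equation}\label{ibp}
\la\zeta,\phi\ra=\phi(2^j)\la\zeta,1\ra+\int_{2^j}^\infty\phi'F^\zeta\,dx .
\end{equation}
Since $\lambda\le2$, the Cauchy-Schwarz inequality gives $\|\zeta\|\le C2^{j\lambda}|\zeta|_{\rho_j}$. This applies to $Y_r[Z_j^{\rm abs}]$ and $Y_r[Z_j^{\rm gr}]$, because the tagged particle only moves to the right. For $y\le2v$, we have
\begin{align}
\|Z_j^{\rm abs}\|&\le C2^{j\lambda}\one_{\{v\wedge y\in I_j\}},&|Z_j^{\rm abs}|_{\rho_j}^2&\le C\one_{\{v\wedge y\in I_j\}},\nonumber\\
\|Z_j^{\rm gr}\|&\le C2^{j\lambda}\tfrac yv\one_{\{v\in I_j\}},&|Z_j^{\rm gr}|_{\rho_j}^2&\le C\tfrac yv\one_{\{v\in I_j\}}.\label{jumps}
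\end{align}
Taking the better of the bounds (a) and (b) of Lemma \ref{lem:max}, and using $\pi_s\le\mu^n_s\otimes\mu^n_s$, we find
\[
\E B_2^j(t)\le C2^{j\lambda}\psi_n\big(\E[\alpha^n_{t\wedge\sigma}(I_j)]\big),\qquad\E B_3^j(t)\le C2^{j\lambda}\psi_n\big(\E[\gamma^n_{t\wedge\sigma}(I_j)]\big).
\]

\step{Term $B_4$.}
The quantity $\frac1n\int_0^{t\wedge\sigma}\int_{I_j}k(v,v)\mu^n_s(dv)\,ds$ is at most $C/n$, since $k(v,v)\le Cv^\lambda$. It is also at most $\alpha^n_{t\wedge\sigma}(I_j)$, of which it is a part coming from the diagonal. As $\min\{u,1/n\}\le\psi_n(u)$, we get
\[
\E B_4(t)\le C\sum_j2^{j\lambda}\psi_n\big(\E[\alpha^n_{t\wedge\sigma}(I_j)]\big).
\]

\step{Conclusion.}
We insert these bounds in \eqref{duhamel} and use \eqref{transfer}. For any $\cJ\subset\Z$, this gives
\begin{equation}\label{master}
\begin{split}
D(t)\le{}&C\Big[\|\eta_0\|+\delta+\Phi_n(\alpha_T)+\sum_{j\in\cJ}2^{j\lambda}\psi_n(\gamma_T(\tilde I_j))\Big]\\
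&+C\int_0^tD(s)\,ds+\sum_{j\notin\cJ}\E B_3^j(t).
\end{split}
\end{equation}
Choose $\cJ=\Z$, apply Gronwall's lemma, and let $\ell\to\infty$:
\begin{equation}\label{upper}
D(T)\le C\big[\|\eta_0\|+\Phi_n(\alpha_T)+\Phi_n(\gamma_T)\big].
\end{equation}
Let $m_j^*=\sum_i2^{-a|i-j|}m_i$. Lemma \ref{lem:mom} and \eqref{k} imply
\begin{equation}\label{ag}
\alpha_T(I_j)\le Cm_j^*\,\sup_{s\le T}\int_{v\ge2^j}v^\lambda\mu_s(dv)\le Cm_j^*,\qquad\gamma_T(I_j)\le Cm_j^* .
\end{equation}
Since $a/2>|\lambda|$,
\[
\sum_j2^{j\lambda}\psi_n(m_j^*)\le\sum_i\psi_n(m_i)\sum_j2^{j\lambda}2^{-a|i-j|/2}\le C\Phi_n(\mu_0).
\]
With \eqref{equiv} and \eqref{upper}, this proves Theorem \ref{thm}(i).

Next, if $v\in I_j$, $y\le2v$ and $v\wedge y\in I_i$, then $i\le j$ and $y/v\le C2^{i-j}$. Thus $\gamma_T(I_j)\le C\sum_{i\le j}2^{i-j}\alpha_T(I_i)$. For $\lambda<1/2$, it follows that
\[
\Phi_n(\gamma_T)\le C\sum_i\psi_n(\alpha_T(I_i))\sum_{j\ge i}2^{j\lambda}2^{(i-j)/2}\le C\Phi_n(\alpha_T).
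\]
This proves the upper bound in Theorem \ref{thm}(iv).

\section{Positive Case}\label{sec:pos}

We prove Theorem \ref{thm}(ii). Here $\lambda\in(0,2]$, and constants may also depend on $W$. We keep the notation of Section \ref{sec:gen}, and take $\ell\ge4n^{1/(2\lambda)}$ so large that $\delta\le n^{-1/2}$.

We have $m_j\le C\min\{2^{-j\lambda},2^{-2j\lambda}\}$. Since $a>2\lambda$, the same bound holds for $m_j^*$. By Lemma \ref{lem:mom}, for $s\le T$ and $x>0$,
\begin{equation}\label{tails}
\mu_s((x,\infty))\le Cx^{-2\lambda},\qquad\int_{v\ge x}v^\lambda\mu_s(dv)\le Cx^{-\lambda},\qquad M_{3\lambda/2}(\mu_s)\le C .
\end{equation}
By \eqref{ag}, $\alpha_T(I_j)\le C\min\{2^{-j\lambda},2^{-3j\lambda}\}$ and $\gamma_T(I_j)\le C2^{-j\lambda}$. So \eqref{master} with $\cJ=\{j<0\}$ becomes
\begin{equation}\label{master2}
D(t)\le C\big[\|\eta_0\|+n^{-1/2}\big]+C\int_0^tD(s)\,ds+\sum_{j\ge0}\E B_3^j(t).
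\end{equation}
It remains to treat the growth of large particles. We first state what we need about the tagged particle.

\begin{lemma}\label{lem:gini}
Let $p=1+\lambda/2$ and fix $t\le T$. For $s\le t$, let $u_s(v,x)=P_{s,t}\one_{(x,\infty)}(v)$ and
\[
g_s(v)=\int_0^\infty u_s(v,x)\,[1-u_s(v,x)]\,dx,\qquad V_s(v,y)=\int_0^\infty[u_s(v+y,x)-u_s(v,x)]^2\,dx .
\]
\begin{enumerate}[(a)]
\item The functions $g_s$ and $V_s(v,\cdot)$ are $C$-Lipschitz, and $V_s(v,0)=0$.
\item We have $0\le g_s(v)\le Cv^{1/p}$.
\item For a.e.\ $s$, $\partial_sg_s(v)+L_sg_s(v)=-\int k^\ell(v,y)V_s(v,y)\mu_s(dy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:prop}(b), with $\omega=1$ and $\zeta=\delta_{v'}-\delta_v$, gives $\int|u_s(v',x)-u_s(v,x)|\,dx\le C|v'-v|$. Since $0\le u_s\le1$, this implies (a).

For (b), let $X$ be the tagged particle started from $v$ at time $s$. Its drift $\beta_r(x)=\int k^\ell(x,y)\,y\,\mu_r(dy)$ satisfies $0\le\beta_r(x)\le Cx$ and $|\partial_x\beta_r|\le C$, by \eqref{k}. In particular $\E X_r\le Cv$. Write $X_r=v+\int_s^r\beta_{r'}(X_{r'})\,dr'+U_r$, where $U$ is a martingale. As $1<p\le2$, the Burkholder-Davis-Gundy inequality, \eqref{k} and \eqref{tails} give
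\[
\E\sup_{r\le t}|U_r|^p\le C\,\E\sum_{r\le t}|\Delta X_r|^p\le C\int_s^t\E[X_r]\,M_{3\lambda/2}(\mu_r)\,dr\le Cv .
\]
Let $\bar x_r=v+\int_s^r\beta_{r'}(\bar x_{r'})\,dr'$. By Gronwall's lemma, $|X_t-\bar x_t|\le C\sup_{r\le t}|U_r|$. Hence
\[
g_s(v)\le\int_0^{\bar x_t}\PP(X_t\le x)\,dx+\int_{\bar x_t}^\infty\PP(X_t>x)\,dx=\E|X_t-\bar x_t|\le Cv^{1/p}.
\]

Finally, $(\partial_s+L_s)u_s(\cdot,x)=0$, so that
\[
(\partial_s+L_s)(u_s-u_s^2)(v,x)=-\int k^\ell(v,y)\,[u_s(v+y,x)-u_s(v,x)]^2\mu_s(dy).
\]
Integrating in $x$ gives (c).
\end{proof}

For $j\ge0$, we put
\[
\varepsilon_s=n^{-1/2}+\sup_{r\le s}\|\eta_r\|,\qquad\tau_j=\sigma\wedge\inf\{s:\varepsilon_s>2^{-j\lambda}\}.
\]
We write $Y[Z_j^{\rm gr}]=Y^j+\bar Y^j$, where $Y^j=Y[\one_{\{s\le\tau_j\}}Z_j^{\rm gr}]$ and $\bar Y^j=Y[\one_{\{s>\tau_j\}}Z_j^{\rm gr}]$.

\step{Terms $\bar Y^j$.}
If $\tau_j<s\le\sigma$ and $v\in I_j$, then $v^\lambda>1/\varepsilon_s$. By Lemma \ref{lem:max}(a), \eqref{jumps} and \eqref{k},
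\[
\sum_{j\ge0}\E\sup_{r\le t}\|\bar Y^j_r\|\le C\,\E\int_0^{t\wedge\sigma}\!\!\int_{v^\lambda>1/\varepsilon_s}v^\lambda\mu^n_s(dv)\,ds .
\]
The function $\phi(v)=(v^\lambda-1/(2\varepsilon_s))_+$ belongs to $2\cL$. By \eqref{tails}, the inner integral is at most $2\la\mu^n_s,\phi\ra\le2\la\mu_s,\phi\ra+4\|\eta_s\|\le C\varepsilon_s$. Therefore
\begin{equation}\label{bad}
\sum_{j\ge0}\E\sup_{r\le t}\|\bar Y^j_r\|\le Cn^{-1/2}+C\int_0^tD(s)\,ds .
\end{equation}

\step{Terms $Y^j$: estimate at a fixed time.}
Fix $j\ge0$ and let $R=2^j$. If $\varepsilon_0>R^{-\lambda}$, then $Y^j=0$. So we assume $\varepsilon_0\le R^{-\lambda}$, which implies $R^{2\lambda}\le n$ and $4R\le\ell$. For $s=0$ and for $s<\tau_j$, \eqref{bumps} and \eqref{tails} give
\begin{equation}\label{good}
\|\eta_s\|\le R^{-\lambda},\qquad\mu^n_s([R/6,4R])\le CR^{-2\lambda}.
\end{equation}
Let $|\cdot|_{1/R}$ be the norm associated with the constant weight $1/R$. We claim that
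\begin{equation}\label{gain}
\E|Y^j_t|_{1/R}^2\le C\,\frac{R^{-2\lambda}}n\,R^{1/p-1},\qquad t\le T .
\end{equation}

Fix $t$, let $\tau=t\wedge\tau_j$, and use the functions of Lemma \ref{lem:gini}. The tail function of $P^*_{s,t}(\delta_{v+y}-\delta_v)$ is $u_s(v+y,\cdot)-u_s(v,\cdot)$. By the isometry for compensated integrals,
\[
\E|Y^j_t|_{1/R}^2\le\frac{S}{nR},\qquad S=\E\int_0^\tau\la\pi_s,k(v,y)\theta_j(v)V_s(v,y)\ra\,ds .
\]
The function $h_s=\theta_jg_s$ is non-negative and $C$-Lipschitz, by Lemma \ref{lem:gini}(a),(b). We apply Dynkin's formula to $\la\mu^n_s,h_s\ra$ and use $Ah_s(v,y)\le h_s(v+y)-h_s(v)$:
\[
0\le\E\la\mu^n_\tau,h_\tau\ra\le\la\mu^n_0,h_0\ra+\E\int_0^\tau\Big(\la\mu^n_s,\theta_j\partial_sg_s\ra+\la\pi_s,k\,[h_s(v+y)-h_s(v)]\ra\Big)ds .
\]
Adding $S$ to both sides gives
\begin{equation}\label{dynkin}
S\le\la\mu^n_0,h_0\ra+\E\int_0^\tau\!\!\int\Big(\theta_j(v)\partial_sg_s(v)+\la\mu^{n,v}_s,Q_{s,v}\ra\Big)\mu^n_s(dv)\,ds,
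\end{equation}
where
\[
Q_{s,v}(y)=k(v,y)\big[\theta_j(v)V_s(v,y)+h_s(v+y)-h_s(v)\big].
\]
Since $k(v,y)=0$ for $y>2v$, the integrand in \eqref{dynkin} vanishes unless $v\in[R/6,4R]$. Fix such a $v$ and $s<\tau$, and let $\mu^\ell_s$ be the restriction of $\mu_s$ to $[1/\ell,\infty)$. As $v\le\ell$, we have $k^\ell(v,y)\mu_s(dy)=k(v,y)\mu^\ell_s(dy)$.

The bracket in $Q_{s,v}$ is $C$-Lipschitz in $y$ and vanishes at $y=0$. So $Q_{s,v}\in CR\,\cL$ by \eqref{k}, and
\[
|\la\mu^{n,v}_s-\mu^\ell_s,Q_{s,v}\ra|\le CR\Big(\|\eta_s\|+\delta+\frac{v^\lambda}n\Big)\le CR^{1-\lambda}\le CR^{1/p}.
\]
On the other hand, Lemma \ref{lem:gini}(c) gives
\[
\theta_j(v)\partial_sg_s(v)+\la\mu^\ell_s,Q_{s,v}\ra=\int k(v,y)\,[\theta_j(v+y)-\theta_j(v)]\,g_s(v+y)\,\mu^\ell_s(dy).
\]
This is at most $CR^{1/p}$, because $k\le CRy^{\lambda-1}$, $|\theta_j'|\le C/R$ and $g_s(v+y)\le CR^{1/p}$. We also have $h_0\le CR^{1/p}\one_{[R/2,4R]}$. Hence \eqref{good} and \eqref{dynkin} yield $S\le CR^{-2\lambda}R^{1/p}$, which proves \eqref{gain}.

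\step{Terms $Y^j$: supremum in time.}
We apply Lemma \ref{lem:max} with the weights $\rho_j$ and $1/R\le\rho_j$. By \eqref{jumps}, \eqref{k} and \eqref{good}, we may take $b=CR^{-2\lambda}/n$ and $z=C$ for both. Let
\[
\vartheta_j=\max\{R^{1/p-1},R^{2\lambda}/n\}\le1 .
\]
Parts (b) and (c) of the lemma, together with \eqref{gain}, give
\[
\E\sup_{t\le T}|Y^j_t|_{\rho_j}\le C\frac{R^{-\lambda}}{\sqrt n},\qquad\E\sup_{t\le T}|Y^j_t|_{1/R}\le C\frac{R^{-\lambda}}{\sqrt n}\,\vartheta_j^{1/4}.
\]
The measure $Y^j_t$ has total mass zero and is supported in $[R,\infty)$. For $\xi\ge1$, we split the integral in \eqref{ibp} at $\xi R$ and apply the Cauchy-Schwarz inequality to each part. As $\lambda\le2$,
\[
\|Y^j_t\|\le CR^\lambda\big(\xi^{3/2}|Y^j_t|_{1/R}+\xi^{-1/2}|Y^j_t|_{\rho_j}\big).
\]
The choice $\xi=\vartheta_j^{-1/8}$ gives $\E\sup_{t\le T}\|Y^j_t\|\le Cn^{-1/2}\vartheta_j^{1/16}$.

\step{Conclusion.}
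Only the indices $j\ge0$ with $2^{2j\lambda}\le n$ contribute. Over these indices, $\sum_j\vartheta_j^{1/16}$ is dominated by two geometric sums, and is at most $C$. With \eqref{bad}, we obtain
\[
\sum_{j\ge0}\E B_3^j(t)\le Cn^{-1/2}+C\int_0^tD(s)\,ds .
\]
Theorem \ref{thm}(ii) now follows from \eqref{master2}, Gronwall's lemma and \eqref{equiv}.

\section{Lower Bounds}\label{sec:low}

We prove Theorem \ref{thm}(iii) and the lower bound in (iv). Since $\|\eta_0\|\le D(T)$, it suffices by \eqref{equiv} to show that
\begin{equation}\label{lowgoal}
\sum_{j\in\cJ}2^{j\lambda}\psi_n(\alpha_T(I_j))\le CD(T),
\end{equation}
where $\cJ$ is any singleton, or, if $\lambda<1$, any finite subset of $\Z$.

\step{Test functions.}
Let
\[
\varphi(x)=x(1+x)^{-a}-x\one_{\{\lambda>1\}},\qquad\varphi_j(x)=\varphi(2^{-j}x).
\]
For $i=0,1,2$, the quantity $x^i|\varphi^{(i)}(x)|$ is at most $Cx(1+x)^{-a}$ if $\lambda\le1$, and at most $C\min\{x,x^2\}$ if $\lambda>1$. For our sets $\cJ$, every sum $\phi=\sum_{j\in\cJ}\pm2^{j\lambda}\varphi_j$ thus satisfies $\phi\in C\cL$ and $|\phi''(x)|\le Cx^{\lambda-2}$. Moreover,
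\[
-A\varphi(v,y)=v\big[(1+v)^{-a}-(1+v+y)^{-a}\big]+y\big[(1+y)^{-a}-(1+v+y)^{-a}\big].
\]
Both terms are non-negative, and we deduce that
\begin{equation}\label{subadd}
-A\varphi_j(v,y)\ge c\,\one_{\{v\wedge y\in\tilde I_j\}} .
\end{equation}

\step{The noise is dominated by the error.}
Put
\[
U^j_t=\frac1n\int_0^{t\wedge\sigma}\!\!\int A\varphi_j\,d\tilde J,\qquad\Delta_j=-\frac1n\int_0^\sigma\la\mu^n_s,(kA\varphi_j)(v,v)\ra\,ds\ge0 .
\]
By \eqref{smol} and \eqref{ml},
\[
U^j_T+\Delta_j=\la\eta_\sigma-\eta_0,\varphi_j\ra-\int_0^\sigma\la\mu^n_s\otimes\mu^n_s-\mu_s\otimes\mu_s,kA\varphi_j\ra\,ds .
\]
Choosing the signs in $\phi$ pathwise and using Lemma \ref{lem:bil}(c), we get
\[
\sum_{j\in\cJ}2^{j\lambda}|U^j_T+\Delta_j|\le C\sup_{s\le\sigma}\|\eta_s\| .
\]
As $\E U^j_T=0$, we have $\E\Delta_j\le\E|U^j_T+\Delta_j|$. Therefore
\begin{equation}\label{noise}
\sum_{j\in\cJ}2^{j\lambda}\big(\E|U^j_T|+\E\Delta_j\big)\le CD(T).
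\end{equation}

\step{Conclusion.}
Let $N^j_t$ count the mergers up to time $t\wedge\sigma$ for which $v\wedge y\in\tilde I_j$, and let $nS^j_t$ be its compensator. By \eqref{subadd}, the quadratic variation of $U^j$ satisfies $[U^j]_T\ge c^2N^j_T/n^2$, and
\[
S^j_T=\alpha^n_\sigma(\tilde I_j)-\frac1n\int_0^\sigma\!\!\int_{\tilde I_j}k(v,v)\mu^n_s(dv)\,ds\ge\la\alpha^n_\sigma,\theta_j\ra-C\Delta_j .
\]
Lemma \ref{lem:count} with $u=\alpha_T(I_j)\le\la\alpha_T,\theta_j\ra$ gives
\[
\psi_n(\alpha_T(I_j))\le C\big(\E|U^j_T|+\E\Delta_j+\E|\la\alpha^n_\sigma-\alpha_T,\theta_j\ra|\big).
\]
By \eqref{activ} and \eqref{equiv}, $\E\|\alpha^n_\sigma-\alpha_T\|\le CD(T)+C\,\PP(\sigma<T)\le CD(T)$. Summing over $j\in\cJ$ and using \eqref{bumps} and \eqref{noise}, we obtain \eqref{lowgoal}. This completes the proof of Theorem \ref{thm}.

\section{Choice of the initial condition}\label{sec:init}

We prove Proposition \ref{prop} and Corollary \ref{cor}. We may assume $\mu_0\neq0$. Let
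\[
w(u)=\sum_{j:\,m_j>u}2^{j\lambda},\qquad e_n=\inf_{\nu\in\cP_n}\|\nu-\mu_0\| .
\]
Note that $w(u)\le2^{|\lambda|}M_\lambda(\mu_0)/u$.

\subsection{Construction}
As in \cite{CF} we use quantiles, but we do so on each dyadic interval separately. Let $\nu_j\in\cP_n$ be defined by $G^{\nu_j}(x)=\frac1n\lfloor n\mu_0(I_j\cap(0,x])\rfloor$. It has $\lfloor nm_j\rfloor$ particles, all in $[2^j,2^{j+1}]$. Its distribution function differs from that of $\mu_0|_{I_j}$ by at most $\min\{m_j,1/n\}$. An integration by parts gives
\[
\|\nu_j-\mu_0|_{I_j}\|\le C_\lambda2^{j\lambda}\min\{m_j,1/n\}.
\]
Take $\mu^n_0=\sum_{|j|\le j_0}\nu_j$, with $j_0$ so large that $\sum_{|j|>j_0}2^{j\lambda}m_j\le\sum_j2^{j\lambda}\min\{m_j,1/n\}$. This proves Proposition \ref{prop}(i).

\subsection{The tail condition}
Assume $(T_r)$. Then $w(u)\le Cu^{r-1}$ for all $u>0$, so $e_n\le C\int_0^{1/n}w(u)\,du\le Cn^{-r}$. If $r<1/2$, we also have
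\[
\Phi_n(\mu_0)=\int_0^{1/n}w(u)\,du+\int_{1/n}^\infty\frac{w(u)}{2\sqrt{nu}}\,du\le Cn^{-r}.
\]

Conversely, assume $e_n=O(n^{-r})$. Let $u_n=1/(18n)$, and call $j$ \emph{light} if $m_i\le u_n$ whenever $|i-j|\le2$. Let $\nu\in\cP_n$ and let $j$ be light. If $\nu(\tilde I_j)=0$, then $\la\mu_0-\nu,\theta_j\ra\ge m_j$. Otherwise,
\[
\la\nu-\mu_0,\theta_{j-1}+\theta_j+\theta_{j+1}\ra\ge\frac1n-9u_n\ge m_j .
\]
By \eqref{bumps}, $\sum_{j\text{ light}}2^{j\lambda}m_j\le C_\lambda e_n$. An index which is not light is within distance $2$ of some $i$ with $m_i>u_n$. So, for every integer $q\ge2$,
\[
w(u_{qn})\le5\cdot4^{|\lambda|}\,w(u_n)+C_\lambda\,e_n/u_{qn}.
\]
Choose $q$ such that $5\cdot4^{|\lambda|}q^{r-1}\le1/2$. The numbers $w_l=u_{q^l}^{1-r}\,w(u_{q^l})$ then satisfy $w_{l+1}\le w_l/2+C$, so they are bounded. As $w$ is monotone, $(T_r)$ follows. This proves (ii).

For (iii), let $\lambda\ne0$. The indices with $j\lambda<0$ contribute a bounded amount to $w$. If $(T_r)$ holds, taking $u=m_j/2$ gives $m_j\le C2^{-j\lambda/(1-r)}$ for $j\lambda\ge0$. Conversely, this bound shows that $m_j>u$ and $j\lambda\ge0$ force $2^{j\lambda}\le Cu^{r-1}$, and a geometric sum gives $(T_r)$. The bound on $m_j$ is clearly equivalent to the stated tail estimates.

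\subsection{Conclusion}
We now prove Corollary \ref{cor}. If $\|\mu^n_0-\mu_0\|\ge1$, then $\cD_n=1$. Otherwise $M_\lambda(\mu^n_0)\le M_\lambda(\mu_0)+1+|\lambda|$, so Theorem \ref{thm} applies with constants independent of $n$. Since $\cD_n\ge1\wedge e_n$, condition $(T_r)$ is necessary for the rate $n^{-r}$.

The first assertion and point (i) now follow from Theorem \ref{thm}(i),(ii) and Proposition \ref{prop}. Point (iv) follows from Theorem \ref{thm}(iii). For any $\nu$, the quantity $\sqrt n\,\Phi_n(\nu)$ increases to $\Sigma(\nu)=\sum_j2^{j\lambda}\sqrt{\nu(I_j)}$. So point (ii) follows from Theorem \ref{thm}(iv),(i) and Proposition \ref{prop}.

For point (iii), let $\lambda<0$. For $x\in I_j$, we have
\[
\sqrt{\nu(I_{j-1})}\le\sqrt{G^\nu(x)}\le\sum_{i\le j}\sqrt{\nu(I_i)} .
\]
Hence $\Sigma(\nu)$ is comparable to $\int_0^\infty x^{\lambda-1}\sqrt{G^\nu(x)}\,dx$. Sufficiency thus follows from (ii). The integral over $(1,\infty)$ always converges, since $G^{\mu_0}(x)\le M_\lambda(\mu_0)x^{-\lambda}$. For necessity, it is therefore enough to prove that, for some $c'>0$,
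\begin{equation}\label{minor}
G^{\alpha_T}(x)\ge c'\,G^{\mu_0}(x/2),\qquad x\le1 .
\end{equation}
The function $\phi(z)=(1-z/x)_+$ is a multiple of an element of $\cL$, and $-A\phi(v,y)\le2\cdot\one_{\{v\wedge y\le x\}}$. By \eqref{smol},
\[
G^{\mu_s}(x)\ge\la\mu_s,\phi\ra\ge\tfrac12G^{\mu_0}(x/2)-2G^{\alpha_T}(x).
\]
On the other hand, \eqref{alpha} and the lower bound on $K$ give, for $x\le1$,
\[
G^{\alpha_T}(x)\ge\frac{\kappa'}2\int_0^TG^{\mu_s}(x)\,\la\mu_s,(1+v)^\lambda\ra\,ds .
\]
The map $s\mapsto\la\mu_s,(1+v)^\lambda\ra$ is continuous and positive at $0$, so its integral is positive. Combining the last two displays gives \eqref{minor}.

\appendix
\section{}\label{sec:app}

A locally Lipschitz function $\Theta(v,y)$ is called \emph{regular in $y$} if $|\Theta|+y|\partial_y\Theta|\le Cv^\lambda y^\lambda$. In that case $\Theta(v,\cdot)\in Cv^\lambda\cL$ for each $v$, so that
\[
|\la\nu\otimes\zeta,\Theta\ra|\le CM_\lambda(\nu)\|\zeta\|\qquad\text{for }\nu\in\cM^+_\lambda .
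\]
Regularity in $v$ is defined symmetrically. If $\Theta$ is regular in both variables, then $|\la\nu\otimes\nu-\mu\otimes\mu,\Theta\ra|\le CM_\lambda(\mu+\nu)\|\nu-\mu\|$.

\begin{lemma}\label{lem:bil}
The following hold uniformly in $\phi\in\cL$.
\begin{enumerate}[(a)]
\item The function $kA\phi$ is regular in $y$.
\item The functions $k\,\phi(y)$, $k\,\phi(v\wedge y)$ and $k\,\frac yv\phi(v)$ are regular in both variables.
\item If also $|\phi''(x)|\le x^{\lambda-2}$, then $kA\phi$ is regular in both variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the region $y\le2v$ matters. There, $v+y$ is comparable to $v$, and $v\wedge y$ is comparable to $y$. Each function in the statement has the form $k\Psi$, and we check directly that $|\Psi|+y|\partial_y\Psi|\le C(y^\lambda+yv^{\lambda-1})$. For $\Psi=A\phi$, this uses $|\phi(v+y)-\phi(v)|\le Cyv^{\lambda-1}$. In case (b), $v|\partial_v\Psi|$ obeys the same bound. It does so in case (c) too, since $|\phi'(v+y)-\phi'(v)|\le Cyv^{\lambda-2}$. We conclude by \eqref{k}, because $\min\{v^\lambda,vy^{\lambda-1}\}(y^\lambda+yv^{\lambda-1})\le2v^\lambda y^\lambda$.
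\end{proof}

If $\omega$ is a weight, then $\omega(z)\le C\omega(v)$ for $z\in[v,3v]$. So \eqref{k} gives
\begin{equation}\label{weight}
k(v,y)\,|\omega(v+y)-\omega(v)|\le Cy^\lambda\omega(v).
\end{equation}

\begin{lemma}\label{lem:mom}
For $t\le T$ and $j\in\Z$, we have $\mu_t(I_j)\le C\sum_i2^{-a|i-j|}m_i$. Moreover, $\sup_{t\le T}\int_{x\notin[1/\ell,\ell]}x^\lambda\mu_t(dx)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
A weight $\omega$ bounded by a multiple of $x^\lambda$ is an admissible test function in \eqref{smol}, and $kA\omega\le Cy^\lambda\omega(v)$ by \eqref{weight}. Gronwall's lemma gives $\la\mu_t,\omega\ra\le C\la\mu_0,\omega\ra$, with $C$ independent of $\omega$. For the first claim, take $\omega(x)=\min\{2^{-j}x,2^j/x\}^a$. For the second, take $\omega(x)=x^\lambda\min\{1,1/(\ell x)\}$ and $\omega(x)=x^\lambda\min\{1,x/\ell\}$, and use dominated convergence.
\end{proof}

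\begin{proof}[Proof of Lemma \ref{lem:prop}]
We set $k^\ell(z,y)=0$ for $z\le0$. The tail function of $L_t^*\zeta$ at $x$ is $\iint k^\ell(v,y)\one_{\{x-y<v\le x\}}\zeta(dv)\mu_t(dy)$. Integrating by parts in $v$, as in \cite{FL,CF}, we find that it equals $\cG_tF^\zeta(x)$, where
\[
\cG_tf(x)=\int\Big[k^\ell(x-y,y)f(x-y)-k^\ell(x,y)f(x)+\int_{x-y}^x\partial_vk^\ell(z,y)f(z)\,dz\Big]\mu_t(dy).
\]
We use $q|f(x)|^{q-1}|f(z)|\le|f(z)|^q+(q-1)|f(x)|^q$ and change variables. This gives
\[
q\int|f|^{q-1}\operatorname{sgn}(f)(\cG_tf)\,\omega\,dx\le\iint|f(x)|^q\,\Gamma(x,y)\,dx\,\mu_t(dy),
\]
with
\begin{align*}
\Gamma(x,y)={}&k^\ell(x,y)\,[\omega(x+y)-\omega(x)]+|\partial_vk^\ell(x,y)|\int_x^{x+y}\omega(z)\,dz\\
&+(q-1)\,\omega(x)\Big[k^\ell(x-y,y)-k^\ell(x,y)+\int_{x-y}^x|\partial_vk^\ell(z,y)|\,dz\Big].
\end{align*}
Since $|\partial_vk^\ell(z,y)|\le Cy^{\lambda-1}\one_{\{y\le2z\}}$, and by \eqref{weight}, we have $\Gamma(x,y)\le Cy^\lambda\omega(x)$. This proves (a). Part (b) follows from the case $q=1$ and Gronwall's lemma.

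For (c), let $\phi\in\cL$. By \eqref{weight}, $L_sx^\lambda\le Cx^\lambda$, so $|P_{s,t}\phi(v)|\le Cv^\lambda$. For $v<v'$, the measure $\zeta=\delta_{v'}-\delta_v$ has total mass zero and $F^\zeta=\one_{[v,v')}$. Part (b) with $\omega(x)=x^{\lambda-1}$ gives
\[
|P_{s,t}\phi(v')-P_{s,t}\phi(v)|=\Big|\int\phi'\,F^{P^*_{s,t}\zeta}\,dx\Big|\le C\int_v^{v'}x^{\lambda-1}\,dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
For (a), we bound the integrals against $J$ and against its compensator separately, using Lemma \ref{lem:prop}(c).

For (b) and (c), we work in $L^2(\omega\,dx)$, with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$. The function $f_t=F^{Y_t}$ solves $df_t=\cG_tf_t\,dt+dU_t$, where $U_t=\frac1n\int_0^t\int F^Z\,d\tilde J$. All these processes are bounded and of finite variation. Let $q\in\{2,4\}$. The chain rule and Lemma \ref{lem:prop}(a) give
\[
|f_t|^q\le C\int_0^t|f_s|^q\,ds+q\int_0^t|f_{s-}|^{q-2}(f_{s-},dU_s)+C\Xi_t,
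\]
where
\[
\Xi_t=\sum_{s\le t}\big(|f_{s-}|^{q-2}+|\Delta U_s|^{q-2}\big)|\Delta U_s|^2 .
\]
The martingale term has quadratic variation at most $q^2\,\Xi_t\sup_{s\le t}|f_s|^q$. By the inequalities of Davis and Young, the expectation of its supremum is at most $\frac12\E\sup_{s\le t}|f_s|^q+C\,\E\,\Xi_t$. Gronwall's lemma now yields $\E\sup_{s\le t}|f_s|^q\le C\,\E\,\Xi_t$. The compensator of $\sum_{s\le t}|\Delta U_s|^2$ is $\int_0^tb_s\,ds$. So $q=2$ gives (b), and $q=4$ gives (c).
\end{proof}

The last lemma uses Burkholder's weak type inequality \cite[Theorem 3.1]{Burkholder}. For a bounded martingale $U$ on $[0,T]$ with $U_0=0$, it states that
\begin{equation}\label{burk}
x\,\PP\big([U]_T^{1/2}>x\big)\le3\,\E|U_T|,\qquad x>0 .
\end{equation}
It is proved there in discrete time, and extends to continuous time by refining partitions.

\begin{lemma}\label{lem:count}
Let $N$ be a bounded counting process with continuous compensator $nS$. Let $U$ be a bounded martingale with $U_0=0$ and $[U]_T\ge c_0^2N_T/n^2$, where $c_0>0$. Then, for $u\ge0$,
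\[
\psi_n(u)\le C\big(\E|U_T|+\E(u-S_T)_+\big),
\]
where $C$ depends only on $c_0$.
\end{lemma}

\begin{proof}
Since $\psi_n(u)\le u$, we may assume $\E(u-S_T)_+<u/4$. Then, with $z=nu/2$, we have $\PP(nS_T\ge z)\ge1/2$.

Suppose first that $z\ge32$. The martingale $N-nS$, stopped when $nS$ reaches $z$, has variance at most $z$. By Chebyshev's inequality, $\PP(nS_T\ge z,\,N_T<z/2)\le4/z\le1/8$. Thus $\PP(N_T\ge z/2)\ge3/8$, and \eqref{burk} gives $\E|U_T|\ge c\sqrt z/n\ge c'\sqrt{u/n}$.

Suppose now that $z<32$. Stopping $N-nS$ at the first jump of $N$, we get
\[
\PP(N_T\ge1)\ge z\,\PP(nS_T\ge z,\,N_T=0)\ge z\big(\tfrac12-\PP(N_T\ge1)\big).
\]
Hence $\PP(N_T\ge1)\ge z/66$, and \eqref{burk} gives $\E|U_T|\ge cz/n=cu/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~J. Aldous. Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. \emph{Bernoulli} 5 (1999), 3--48.

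\bibitem{BGM} E. del Barrio, E. Gin\'e and C. Matr\'an. Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.} 27 (1999), 1009--1071.

\bibitem{BC} S. Baudelet and R. Catellier. Convergence rate of observables in the Marcus-Lushnikov process toward Smoluchowski with singular homogeneous kernels. arXiv:2611.18380, 2026.

\bibitem{BJ} O. Bencheikh and B. Jourdain. Approximation rate in Wasserstein distance of probability measures on the real line by deterministic empirical measures. \emph{J. Approx. Theory} 274 (2022); arXiv:2012.09729.

\bibitem{BL} S. Bobkov and M. Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261 (2019).

\bibitem{Burkholder} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.

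\bibitem{CF} E. Cepeda and N. Fournier. Smoluchowski's equation: rate of convergence of the Marcus-Lushnikov process. \emph{Stochastic Process. Appl.} 121 (2011), 1411--1444; arXiv:1010.0598.

\bibitem{DFT} M. Deaconu, N. Fournier and E. Tanr\'e. Rate of convergence of a stochastic particle system for the Smoluchowski coagulation equation. \emph{Methodol. Comput. Appl. Probab.} 5 (2003), 131--158.

\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem{FL} N. Fournier and Ph. Lauren\c cot. Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels. \emph{J. Funct. Anal.} 233 (2006), 351--379.

\bibitem{Kolokoltsov} V.~N. Kolokoltsov. The central limit theorem for the Smoluchovski coagulation model. \emph{Probab. Theory Related Fields} 146 (2010), 87--153.

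\bibitem{Kotelenez} P. Kotelenez. A submartingale type inequality with applications to stochastic evolution equations. \emph{Stochastics} 8 (1982), 139--151.

\bibitem{Lushnikov} A.~A. Lushnikov. Some new aspects of coagulation theory. \emph{Izv. Akad. Nauk SSSR, Ser. Fiz. Atmosfer. i Okeana} 14 (1978), 738--743.

\bibitem{Marcus} A.~H. Marcus. Stochastic coalescence. \emph{Technometrics} 10 (1968), 133--143.

\bibitem{Norris} J.~R. Norris. Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. \emph{Ann. Appl. Probab.} 9 (1999), 78--109.

\bibitem{NorrisKac} J.~R. Norris. A consistency estimate for Kac's model of elastic collisions in a dilute gas. \emph{Ann. Appl. Probab.} 26 (2016), 1029--1081.

\bibitem{XB} C. Xu and A. Berger. Best finite constrained approximations of one-dimensional probabilities. \emph{J. Approx. Theory} 244 (2019), 1--36.

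\end{thebibliography}
\end{document}
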